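\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\b{\mathcal{B}}
\def\W{\mathcal{W}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title{The Exact Agmon Distance and Tunneling for the\\ Magnetic Steklov and Neumann Problems in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Dirichlet-to-Neumann map and the Neumann realization of $(D+\beta\A)^2$ in a planar domain, with a variable magnetic field that does not vanish on the boundary. We determine the exact exponential rate at which their eigenfunctions decay along the boundary as $\beta\to\infty$, by proving matching upper and lower bounds. The rate is an explicit distance built from complex zeros of parabolic cylinder functions. We deduce a sharp lower bound for eigenvalue gaps and the exact exponent of the tunneling splitting between two magnetic wells. The boundary is only $C^1$, the field is only continuous, the wells may be degenerate, and the results are not limited to the bottom of the spectrum.

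\medskip

\noindent{\it MR (2020) Subject Classification}: 35P20; 35Q40; 81Q20.
\end{abstract}

\section{Introduction}\label{section-1}

Let $\Omega$ be a bounded, simply connected $C^1$ domain in $\R^2$. Let $\A\in C^1(\R^2;\R^2)$, and let $\B=\partial_1A_2-\partial_2A_1$ be the magnetic field. For $D=-i\nabla$ and a field strength $\beta>1$, put
$$
Q(u,\varphi)=\int_\Omega (D+\beta\A)u\cdot\overline{(D+\beta\A)\varphi}.
$$
We study the solutions $u\in H^1(\Omega;\C)$ of
\begin{equation}\label{eigen}
Q(u,\varphi)=\lambda\langle u,\varphi\rangle\quad\text{ for all }\varphi\in H^1(\Omega;\C),\qquad \langle u,u\rangle=1,
\end{equation}
in two cases. In case (DN) we take $\langle u,\varphi\rangle=\int_{\partial\Omega}u\overline\varphi$ and set $j=1$. This is the Steklov problem, and $\lambda$ is an eigenvalue of the magnetic Dirichlet-to-Neumann map. In case (N) we take $\langle u,\varphi\rangle=\int_\Omega u\overline\varphi$ and set $j=2$. This is the Neumann problem of surface superconductivity \cite{FH}.

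For smooth data and a non-vanishing field, the ground state energies satisfy
\begin{equation}\label{gse}
\beta^{-\frac12}\lambda^{D\!N}\to\hat\alpha\, b_0^{\frac12}
\quad\text{ and }\quad
\beta^{-1}\lambda^{N}\to\min\big\{\Theta_0b_0,\ \min_{\overline\Omega}|\B|\big\},
\end{equation}
where $b_0=\min_{\partial\Omega}|\B|$. Here $\hat\alpha\approx0.541$ is the half-plane constant of B. Helffer and F. Nicoleau \cite{HN}, and $\Theta_0\approx 0.590$ is the de Gennes constant. See \cite{HKN} and \cite{LP,HM}. For fields of finite type in any dimension, Z. Shen \cite{Shen} proved that Steklov eigenfunctions are bounded, up to a power of $\lambda$, by $\exp\{-\e\, d_\beta(x,W_\beta(T\lambda))\}$. In that estimate $d_\beta$ is a distance of Agmon type, $W_\beta(T\lambda)$ is a magnetic well on $\partial\Omega$, and $\e$ and $T$ are unspecified constants.

For an electric potential, the Agmon distance gives the true decay rate of the ground state and the exponent of the tunnel effect \cite{HS,Simon}. Finding its purely magnetic counterpart is a well-known problem. For a constant field, with wells created by the curvature of $\partial\Omega$, V. Bonnaillie-No\"el, F. H\'erau and N. Raymond \cite{BHR22} obtained a complete tunneling formula in case (N). Those wells appear only in the second term of the energy, and the rate is governed by the quadratic approximation of the band function at its minimum. Interior wells of analytic fields are treated in \cite{GRV,FGMR}.

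When $|\B|$ varies along the boundary, the wells appear at leading order, and one must follow the band function far into the complex plane. The closest earlier results are local. They are the eigenvalue asymptotics of \cite{Raymond}, the WKB expansions near a non-degenerate well in \cite{BHR16}, and the holomorphic extension of the de Gennes function near the real axis in \cite{BHR17}. To our knowledge, neither the decay rate nor the tunneling exponent was known in this situation, for either problem. In this paper we determine both.

For $\nu<1$, let $Y=Y_\nu$ be the solution of $Y''=(z^2-\nu)Y$ that decays as $z\to+\infty$. For $\gamma\in\R$, define
\begin{equation}\label{zeta}
\zeta(\nu,\gamma)=\min\big\{|\Im z|:\ z\in\C,\ Y_\nu'(z)+\gamma Y_\nu(z)=0\big\}.
\end{equation}
Throughout the paper $(u_k,\lambda_k)$ denotes a sequence of solutions of \eqref{eigen} with $\beta=\beta_k\to\infty$ and
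\begin{equation}\label{energy}
\beta_k^{-j/2}\lambda_k\to E\in[0,\infty).
\end{equation}
In case (N) we always assume that $E<\min_{\overline\Omega}|\B|$. On $\partial\Omega$ let
\begin{equation}\label{rho}
\rho=|\B|^{\frac12}\,\zeta\big(0,E|\B|^{-\frac12}\big)\ \text{ in case (DN)},
\qquad
\rho=|\B|^{\frac12}\,\zeta\big(E|\B|^{-1},0\big)\ \text{ in case (N)},
\end{equation}
with $\rho=0$ where $\B=0$. We will see that $\rho$ is continuous. Its zero set $W$ is $\{\hat\alpha|\B|^{1/2}\le E\}$ in case (DN) and $\{\Theta_0|\B|\le E\}$ in case (N). The components of $W$ are the \emph{wells}, and those of $\partial\Omega\setminus W$ are the \emph{barriers}. Lengths and midpoints of barriers refer to the metric $\rho\,ds$. The Agmon distance is
\begin{equation}\label{dist}
d(x,x')=\min\Big\{\int_I\rho\,ds:\ I\text{ is an arc of }\partial\Omega\text{ joining }x\text{ and }x'\Big\}.
\end{equation}

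Our first result is an upper bound. In case (DN) it holds for every continuous field.

\begin{thm}\label{main-1}
The set $W$ is not empty. Let $x_k\in\overline\Omega$ and $x_k\to x$. If $x\in\partial\Omega$, then
\begin{equation}\label{upper}
\limsup_{k\to\infty}\ \beta_k^{-\frac12}\log|u_k(x_k)|\le-d(x,W).
\end{equation}
If $x\in\Omega$, the left-hand side equals $-\infty$, provided that $\B(x)\neq0$ or that $\B$ has no zeros on $\partial\Omega$.
\end{thm}

The main result of the paper is that $d$ is the exact rate. For $x\in\partial\Omega$, let $M_k(x)$ be the maximum of $|u_k|$ on the points of $\partial\Omega$ within distance $\beta_k^{-1/2}$ of $x$.

\begin{thm}\label{main-2}
Assume that $\B$ has no zeros on $\partial\Omega$. Along a subsequence, $\beta_k^{-1/2}\log M_k$ converges uniformly on $\partial\Omega$ to a function $\psi$ such that
\begin{equation}\label{exact}
\psi(x)=\max_{w\in W}\big\{\psi(w)-d(x,w)\big\}\quad\text{ and }\quad\max_W\psi=0.
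\end{equation}
Moreover, $\beta_k^{-1/2}\log|u_k|\to\psi$ locally uniformly on each barrier, with at most one point removed. If there is only one well, then $\psi=-d(\cdot,W)$ and no subsequence is needed.
\end{thm}

The next two theorems concern the spectrum. Let $g_k$ be the distance from $\lambda_k$ to the other eigenvalues at $\beta=\beta_k$, with $g_k=0$ if $\lambda_k$ is multiple. Let $S_1$ be the length of a longest barrier, and $S$ the total length of the remaining ones.

\begin{thm}\label{main-3}
Assume that $\B$ has no zeros on $\partial\Omega$. Then $\lambda_k$ has multiplicity at most two for large $k$. If $S<S_1$, then
\begin{equation}\label{gap}
\liminf_{k\to\infty}\ \beta_k^{-\frac12}\log g_k\ge-S .
\end{equation}
In particular, if there is exactly one barrier, then $\lambda_k$ is eventually simple and $g_k$ is not exponentially small.
\end{thm}

\begin{thm}\label{main-4}
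Assume that $\B$ has no zeros on $\partial\Omega$, that there are exactly two wells, and that they are exchanged by a reflection $\sigma$ with $\sigma(\Omega)=\Omega$ and $\B\circ\sigma=\B$. Then $g_k\le\exp\{-\beta_k^{1/2}(S-o(1))\}$. If the two barriers have different lengths, then
\begin{equation}\label{tunnel}
g_k=\exp\big\{-\beta_k^{\frac12}(S+o(1))\big\}.
\end{equation}
\end{thm}

For the ground state, \eqref{tunnel} gives the exponent of the splitting between the first two eigenvalues. It applies equally to excited states. We identify exponents only, and obtain no prefactor. For barriers of equal length we prove only the upper bound on $g_k$; the two tunneling paths may then interfere, as they do in \cite{BHR22}. We do not know whether the lower bound in Theorem \ref{main-2} persists when $\B$ vanishes somewhere on $\partial\Omega$.

There is no positivity to exploit in a magnetic problem, and the main difficulty is to exclude cancellations. Our proof rests on a global fact about the half-plane model, proved in Section \ref{section-2}: its two slowest modes are separated from all the others by a gap that never closes. In Section \ref{section-3} we blow up the eigenfunctions, and show that a function touching $\lim\beta_k^{-1/2}\log|u_k|$ from above must have the growth rate of some mode as its slope. In Section \ref{section-4}, slopes smaller than $\rho$ give the upper bound, and slopes inside the gap give the lower bound. Section \ref{section-5} contains the proofs of Theorems \ref{main-3} and \ref{main-4}, and Section \ref{section-6} gives three examples.

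Several tools are classical. The identity \eqref{green} is Hille's Green transform \cite{Hille}, and Lemma \ref{lemma-half} is in the spirit of \cite{AN}. The use of upper limits and test functions comes from the theory of viscosity solutions \cite{BP}. The Wronskian identity in Section \ref{section-5} is the one behind the interaction matrix of \cite{HS}. Theorem \ref{main-3} is a magnetic analogue of the one-dimensional gap bound of \cite{KS}.

\section{The model problems}\label{section-2}

For $\nu<1$ we normalize $Y$ by
\begin{equation}\label{Y}
Y(z)=e^{-z^2/2}\int_0^\infty r^{-\frac{1+\nu}{2}}e^{-zr-r^2/4}\,dr .
\end{equation}
This is a multiple of the parabolic cylinder function $D_{(\nu-1)/2}(\sqrt2z)$; see \cite[\S\S12.5, 12.9]{DLMF}. It is entire and positive on $\R$. For real $a$ and $\tau$,
\begin{equation}\label{Y-1}
|Y(a+i\tau)|\le e^{\tau^2/2}Y(a),\qquad
Y(a)\le Ce^{-a^2/2}\ \ (a\ge0),\qquad Y(a)\le Ce^{a^2}\ \ (a\le0).
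\end{equation}
As $\Re z\to-\infty$ with $\Im z$ bounded,
\begin{equation}\label{Y-2}
Y(z)\sim c\,(-z)^{-\frac{1+\nu}{2}}e^{z^2/2}\quad\text{ and }\quad Y'(z)/Y(z)\sim z .
\end{equation}
Let $m=-Y'/Y$ and $F=Y'+\gamma Y$. Since $Y$ and $Y'$ have no common zero, the zeros of $F$ are the solutions of $m=\gamma$. By \eqref{Y} and \eqref{Y-2}, $m(a)\to+\infty$ as $a\to\pm\infty$. Put $\gamma_*(\nu)=\min_\R m$. For real $a$,
$$
m(a)=\min_{f(0)=1}\int_0^\infty\big\{|f'|^2+((t+a)^2-\nu)|f|^2\big\}\,dt .
$$
By the definitions of $\hat\alpha$ and $\Theta_0$, it follows that $\gamma_*(0)=\hat\alpha$, and that $\gamma_*(\nu)\le0$ if and only if $\nu\ge\Theta_0$.

\begin{lemma}\label{lemma-roots}
There is a continuous function $T(\nu)>0$ such that the following hold for all $\nu<1$ and $\gamma\in\R$.
\begin{enumerate}
\item $F$ has finitely many zeros in each horizontal strip.
\item Counted with multiplicity, $F$ has exactly two zeros with $|\Im z|\le T(\nu)$, and both satisfy $|\Im z|<T(\nu)$. They are real if $\gamma\ge\gamma_*(\nu)$. Otherwise they are simple, non-real and complex conjugate.
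\item $\zeta$ is continuous, and it is strictly decreasing in $\gamma$ for $\gamma<\gamma_*(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$
K(a,\tau)=\int_a^\infty t\,|Y(t+i\tau)|^2\,dt .
$$
As a function of $a$, $K$ is positive on $[0,\infty)$ and strictly increasing on $(-\infty,0]$. By \eqref{Y-2} it tends to $-\infty$ as $a\to-\infty$. Hence it has exactly one zero $a(\tau)$. This zero is negative and depends continuously on $(\tau,\nu)$.

Differentiating $(Y')^2-(z^2-\nu)Y^2$, we find that
\begin{equation}\label{m-prime}
m'(z)Y(z)^2=2\int_0^\infty(z+t)\,Y(z+t)^2\,dt .
\end{equation}
For real $z$ the right-hand side is $2K(z,0)$. Thus $a_0=a(0)$ is the only real critical point of $m$, it is the minimum point, and $m''(a_0)=-2a_0>0$. So $m=\gamma$ has two real solutions, with multiplicity, if $\gamma\ge\gamma_*$, and none if $\gamma<\gamma_*$.

Next, $\partial_a\Im(\overline YY')(a+i\tau)=2a\tau|Y(a+i\tau)|^2$. Integration from $a$ to $\infty$ gives
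\begin{equation}\label{green}
\Im(\overline YY')(a+i\tau)=-2\tau K(a,\tau).
\end{equation}
Consequently, the points of the upper half-plane where $m\in\R\cup\{\infty\}$ form exactly the curve
$$
z(\tau)=a(\tau)+i\tau,\qquad \tau>0.
$$
Since $m(\overline z)=\overline{m(z)}$, this proves (1). It also shows that $m$, as a map to the Riemann sphere, has no critical point on the curve. Indeed, at least four arcs of $m^{-1}(\R\cup\{\infty\})$ would emanate from such a point, which is impossible for a graph over $\tau$.

The function $Y$ has a zero. Otherwise, by \eqref{Y-1} and Hadamard's theorem, $\log Y$ would be a quadratic polynomial, and this is incompatible with the behavior of $Y$ at $\pm\infty$. The zeros are non-real, so they lie on the curve or on its conjugate. Let $T(\nu)>0$ be the least $\tau$ with $Y(z(\tau))=0$.

On $(0,T)$ the function $m(z(\tau))$ is real, continuous and locally injective, hence strictly monotone. It tends to $\gamma_*$ as $\tau\to0$ and is unbounded as $\tau\to T$. Near $a_0$ the map $m$ is two-to-one, and each value slightly above $\gamma_*$ is already taken twice on the real axis. Therefore $m(z(\tau))$ decreases from $\gamma_*$ to $-\infty$. Since $F(z(T))=Y'(z(T))\neq0$, we obtain (2) and the monotonicity in (3).

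Finally, $\gamma_*=m(a_0)$ is continuous in $\nu$. The non-real zeros of $Y$ and $F$ with bounded imaginary parts stay in a compact set when $\nu$ does, because they lie on the curve or its conjugate. The continuity of $T$ and $\zeta$ now follows from Hurwitz's theorem.
\end{proof}

Lemma \ref{lemma-roots} gives the properties of $\rho$ and $W$ stated in the Introduction. We turn to two Liouville theorems.

\begin{lemma}\label{lemma-plane}
Let $b\neq0$ and $V<|b|$. Suppose $\{(D_s-bt)^2+D_t^2\}w=Vw$ in $\R^2$ and $|w(y)|\le Ce^{C|y|}$, where $y=(s,t)$. Then $w=0$.
\end{lemma}

\begin{proof}
By Mehler's formula, the heat kernel $P_\tau(y,y')$ of this operator has modulus
$$
\frac{|b|}{4\pi\sinh(|b|\tau)}\exp\Big\{-\frac{|b|}{4}\coth(|b|\tau)\,|y-y'|^2\Big\}.
$$
Its Gaussian decay justifies integration by parts, which gives $\int P_\tau(y,y')w(y')\,dy'=e^{-\tau V}w(y)$. Hence $|w(y)|\le C_ye^{(V-|b|)\tau}$ for $\tau\ge1$. Let $\tau\to\infty$.
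\end{proof}

In $\R^2_+=\{(s,t):t>0\}$ we consider continuous, locally $H^1$ weak solutions of
\begin{equation}\label{model}
\{(D_s-t)^2+D_t^2\}w=\nu w\quad\text{ in }\R^2_+,\qquad-\partial_tw=\gamma w\quad\text{ for }t=0.
\end{equation}
Each zero $z$ of $F$ gives a solution, the \emph{mode}
$$
e_z(s,t)=e^{-izs}\,Y(t+z).
$$
Its growth rate in $s$ is $\Im z$, and $Y(z)\neq0$.

\begin{lemma}\label{lemma-half}
A solution $w$ of \eqref{model} is determined by its trace $f=w(\cdot,0)$. Suppose that
$$
|w(s,t)|\le C\max\{e^{\eta_-s},e^{\eta_+s}\}
$$
for some $\eta_-\le\eta_+$. Then $f$ is a linear combination of the functions $s^le^{-izs}$, where $F(z)=0$, $\eta_-\le\Im z\le\eta_+$, and $l$ is less than the multiplicity of $z$.
\end{lemma}

\begin{proof}
Let $L=(D_s+t)^2+D_t^2-\nu$. For $\Phi\in C_0^\infty(\R^2)$, the weak formulation and an integration by parts give
\begin{equation}\label{weak}
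\int_{\R^2_+}w\,L\Phi=\int_\R f(s)\,(\partial_t\Phi+\gamma\Phi)(s,0)\,ds .
\end{equation}
If $f=0$, the extension of $w$ by zero solves an elliptic equation with analytic coefficients in $\R^2$, so $w=0$. This proves the first statement.

For $z\in\C$ let $Z=e^{izs}Y(t+z)$. Then $LZ=0$, and $\partial_tZ+\gamma Z=F(z)e^{izs}$ for $t=0$. Choose a smooth function $\chi(s)$ with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$. Set
$$
G(z)=\int_{\R^2_+}w\,[L,\chi]Z,\qquad H(z)=\frac{G(z)}{F(z)}+\int_0^1(1-\chi)f\,e^{izs}\,ds .
$$
By \eqref{Y-1}, $G$ and $F$ are entire functions of order at most two. After truncation we may use $\Phi=\chi Z$ in \eqref{weak} if $\Im z>\eta_+$, and $\Phi=(1-\chi)Z$ if $\Im z<\eta_-$. This yields
\begin{equation}\label{laplace}
H(z)=\int_0^\infty f\,e^{izs}\,ds\ \ \ (\Im z>\eta_+),\qquad
H(z)=-\int_{-\infty}^0f\,e^{izs}\,ds\ \ \ (\Im z<\eta_-).
\end{equation}
Thus the poles of $H$ lie among the finitely many zeros of $F$ with $\eta_-\le\Im z\le\eta_+$, and their orders do not exceed the multiplicities.

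Let $R$ be the sum of the principal parts of $H$. The entire function $H-R$ is a quotient of entire functions of finite order, so it has finite order. By \eqref{laplace} it is bounded outside the strip $\eta_--1<\Im z<\eta_++1$. By the Phragm\'en--Lindel\"of principle it is also bounded inside. It is therefore constant, and the constant is zero, as one sees by letting $\Im z\to\infty$. Inverting the two transforms in \eqref{laplace} with $H=R$, we find that $f$ equals the same exponential polynomial, of the stated form, on both half-lines.
\end{proof}

Let $x_0\in\partial\Omega$ and $b=\B(x_0)\neq0$. The \emph{model at $x_0$} is the problem
$$
\{(D_s-bt)^2+D_t^2\}w=Vw\quad\text{ in }\R^2_+,\qquad-\partial_tw=V'w\quad\text{ for }t=0,
$$
where $(V,V')=(0,E)$ in case (DN) and $(V,V')=(E,0)$ in case (N). A dilation by $|b|^{1/2}$, together with complex conjugation if $b<0$, reduces it to \eqref{model} with $\nu=V/|b|$ and $\gamma=V'/|b|^{1/2}$. Let
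$$
\Sigma(x_0)=\big\{|b|^{\frac12}\Im z:\ F(z)=0\big\}\quad\text{ and }\quad\rho^+(x_0)=|b|^{\frac12}T(\nu).
$$
The set $\Sigma(x_0)$ of growth rates is discrete, and $\rho^+$ is continuous. By Lemma \ref{lemma-roots},
\begin{equation}\label{key}
\rho(x_0)<\rho^+(x_0)\quad\text{ and }\quad\Sigma(x_0)\cap[-\rho^+(x_0),\rho^+(x_0)]=\{\pm\rho(x_0)\}.
\end{equation}

\section{Blow-up limits}\label{section-3}

From now on we write $h=\beta_k^{-1/2}$. For the purposes of Section \ref{section-5} we allow an error term, and consider functions $u_k\in H^1(\Omega;\C)\cap C(\overline\Omega)$ such that
\begin{equation}\label{quasi}
Q(u_k,\varphi)=h^{-j}\langle E_ku_k+r_k,\varphi\rangle\quad\text{ for all }\varphi\in H^1(\Omega;\C),
\end{equation}
where $E_k\to E$ and $r_k\in C(\overline\Omega)$. Eigenfunctions correspond to $r_k=0$. Testing with $\phi^2u_k$, for a cut-off function $\phi$ at scale $h$, gives the Caccioppoli inequality
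\begin{equation}\label{Ca}
\int_{\Omega\cap\b(x,h)}|(D+\beta_k\A)u_k|^2\le C\sup_{\Omega\cap\b(x,2h)}\big(|u_k|^2+|r_k|^2\big),
\end{equation}
where $\b(x,h)$ denotes the disk of radius $h$ centered at $x$.

We also use the De Giorgi--Nash theorem up to the boundary \cite{Nittka}. In a planar Lipschitz domain, an $H^1$ solution $w$ of
$$
\int\nabla w\cdot\nabla\overline\varphi=\int\big(f_1\cdot\nabla\overline\varphi+f_0\overline\varphi\big)+\int_{\partial}f_2\overline\varphi
$$
with $f_1\in L^4$, $f_0\in L^2$ and $f_2\in L^3$ is H\"older continuous, with a bound in terms of these norms and $\|w\|_{L^2}$. In particular, eigenfunctions are continuous on $\overline\Omega$.

Near a point $x_0\in\partial\Omega$ we use positively oriented Cartesian coordinates centered at $x_0$, in which $\Omega=\{x_2>\omega(x_1)\}$ and $\omega(0)=\omega'(0)=0$. Arc length on $\partial\Omega$ is oriented by increasing $x_1$.

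\begin{lemma}\label{lemma-compact}
Let $q_k\in\overline\Omega$ and $q_k\to x_0$, where either $q_k\in\partial\Omega$ for all $k$ or $\dist(q_k,\partial\Omega)/h\to\infty$. Let $N_k>0$. Suppose that, for every $R$, we have $|u_k|=O(N_k)$ and $|r_k|=o(N_k)$ uniformly on $\Omega\cap\b(q_k,Rh)$. Then there are real polynomials $\theta_k$, independent of $u_k$ and $N_k$, such that a subsequence of
\begin{equation}\label{blow}
w_k(y)=N_k^{-1}e^{i\theta_k(y)}u_k(q_k+hy)
\end{equation}
converges locally uniformly, and weakly in $H^1_{\rm loc}$. The limit solves the model at $x_0$ in the first case, and the equation of Lemma \ref{lemma-plane} with $b=\B(x_0)$ in the second. The convergence holds also when $\B(x_0)=0$.
\end{lemma}

\begin{proof}
Since $\A\in C^1$, there is a quadratic polynomial $\theta_k$ such that
$$
h^{-1}\A(q_k+hy)-\nabla\theta_k(y)\to(-\B(x_0)y_2,0)
$$
locally uniformly. The left-hand side is the magnetic potential in the equation for $w_k$. The rescaled domains converge locally in $C^1$ to $\R^2_+$ or to $\R^2$; convergence of the $w_k$ is understood after flattening the boundary. By \eqref{Ca}, $w_k$ is locally bounded in $H^1$. The De Giorgi--Nash theorem, applied after a cut-off, shows that it is locally bounded in a H\"older space. We may thus pass to the limit in the weak formulation.
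\end{proof}

We call \eqref{blow} the \emph{blow-up} at $q_k$. A center within $O(h)$ of $\partial\Omega$ can be moved to $\partial\Omega$, so Lemma \ref{lemma-compact} covers every sequence of centers after passing to a subsequence.

By the compactness theorem for $\Gamma$-convergence \cite[Theorem 8.5]{DM}, a subsequence of $(u_k)$ has a \emph{profile}. This is an upper semicontinuous function $\psi$ on $\overline\Omega$, possibly infinite, such that
\begin{equation}\label{profile}
\limsup_{k\to\infty}\ h\log|u_k(x_k)|\le\psi(x)\quad\text{ whenever }x_k\to x,
\end{equation}
and such that $h\log|u_k(x_k)|\to\psi(x)$ for some sequence $x_k\to x$. The profile does not change along further subsequences. If $\varphi_k\to\varphi$ uniformly and $\varphi$ is continuous, then the maximum of $h\log|u_k|-\varphi_k$ over a closed neighborhood of a point at which $\psi-\varphi$ has a strict maximum converges to that maximum, and the maximum points converge to that point. Let $\psi_r(x)$ be the supremum of $\limsup h\log|r_k(x_k)|$ over all sequences $x_k\to x$. For eigenfunctions, $\psi_r=-\infty$.

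\begin{lemma}\label{lemma-int}
Let $\psi$ be the profile of a sequence of eigenfunctions. Then $\max\psi=0$, and $\psi(x)=-\infty$ if $x\in\Omega$ and $\B(x)\neq0$. If $\B$ has no zeros on $\partial\Omega$, then $\psi=-\infty$ throughout $\Omega$.
\end{lemma}

\begin{proof}
In case (DN), $|u_k|$ is subharmonic by Kato's inequality, so its maximum is attained on $\partial\Omega$. In either case, blow up at a maximum point with $N_k=\max|u_k|$. By equicontinuity, $|u_k|\ge N_k/2$ within distance $ch$ of that point. Since $\langle u_k,u_k\rangle=1$, we obtain $c\le N_k\le Ch^{-1}$. Hence $\max\psi=0$.

Let $\overline x\in\Omega$, $\B(\overline x)\neq0$, and suppose $\psi(\overline x)>-\infty$. Choose a closed disk in $\Omega$ centered at $\overline x$ on which $\B\neq0$. If $C_0$ is large, then $\psi-C_0|x-\overline x|^2<\psi(\overline x)$ on the boundary of the disk. Hence the maximum points $q_k$ of $|u_k|e^{-C_0|x-\overline x|^2/h}$ in the disk stay away from its boundary. The blow-ups at $q_k$, with $N_k=|u_k(q_k)|$, satisfy $|w_k(0)|=1$ and $|w_k(y)|\le e^{C|y|}$. Their limit contradicts Lemma \ref{lemma-plane}.

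In case (N) the field has no zeros, so the last statement needs proof only in case (DN). There $\psi=-\infty$ on $\{x\in\Omega:\dist(x,\partial\Omega)=\delta\}$ for all small $\delta>0$. The maximum principle for $|u_k|$ completes the proof.
\end{proof}

The next lemma is the main step. The corner in the weight forces the maximum to occur within $O(h)$ of a prescribed point.

\begin{lemma}\label{lemma-main}
Let $\psi\le0$ be the profile of a sequence satisfying \eqref{quasi}. Let $x_0\in\partial\Omega$ and $\B(x_0)\neq0$. Assume that $\psi=-\infty$ at the points of $\Omega$ near $x_0$, that $\psi(x_0)>\psi_r(x_0)$, and that
\begin{equation}\label{touch}
\psi(x)\le\psi(x_0)+\max\{p_-x_1,p_+x_1\}+o(|x_1|)\quad\text{ as }x\to x_0\text{ on }\partial\Omega .
\end{equation}
Let $\eta_-<p_-\le p_+<\eta_+$ with $\eta_\pm\notin\Sigma(x_0)$, and put $\ell(s)=\max\{\eta_-s,\eta_+s\}$. Let $q_k\in\partial\Omega$ and $q_k\to x_0$. Then there are numbers $N_k$ with $h\log N_k\to\psi(x_0)$ such that
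\begin{equation}\label{local}
|u_k(x)|\le N_k\exp\Big\{\frac{\ell(x_1-q_{k,1})-(x_2-\omega(x_1))}{h}\Big\}
\end{equation}
in a fixed neighborhood of $x_0$. Moreover, a subsequence of the blow-ups at $q_k$ converges to a nonzero solution $w$ of the model at $x_0$, with $|w(s,t)|\le e^{\ell(s)-t}$.
\end{lemma}

\begin{proof}
Let $\varphi_k(x)=\ell(x_1-q_{k,1})-(x_2-\omega(x_1))$. These functions are uniformly Lipschitz, and they converge uniformly to $\varphi=\ell(x_1)-(x_2-\omega(x_1))$. By \eqref{touch}, and because $\psi=-\infty$ in the interior, $\psi-\varphi$ has a strict maximum at $x_0$ in some closed neighborhood of $x_0$ in $\overline\Omega$. Let $N_k$ be the maximum of $|u_k|e^{-\varphi_k/h}$ on this neighborhood, attained at $\xi_k$. Then \eqref{local} holds, $\xi_k\to x_0$, and both $h\log N_k$ and $h\log|u_k(\xi_k)|$ tend to $\psi(x_0)$.

Since $\psi(x_0)>\psi_r(x_0)$, the error $r_k$ is negligible in all the blow-ups below. Also,
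\begin{equation}\label{local-1}
|u_k(x)|\le|u_k(\xi_k)|\exp\big\{(\varphi_k(x)-\varphi_k(\xi_k))/h\big\}.
\end{equation}

We claim that $|\xi_k-q_k|=O(h)$. If not, then along a subsequence one of two things happens. The first is that $\dist(\xi_k,\partial\Omega)/h\to\infty$. Then \eqref{local-1} produces a nonzero solution in $\R^2$ of at most exponential growth, contrary to Lemma \ref{lemma-plane}. The second is that $\dist(\xi_k,\partial\Omega)=O(h)$ and $(\xi_{k,1}-q_{k,1})/h\to\pm\infty$. Then we blow up at $(\xi_{k,1},\omega(\xi_{k,1}))$, normalizing by $|u_k(\xi_k)|$. By \eqref{local-1}, the limit is a nonzero solution of the model bounded by $Ce^{\eta_\pm s}$. Since $\eta_\pm\notin\Sigma(x_0)$, this contradicts Lemma \ref{lemma-half}.

The claim shows that $|u_k(\xi_k)|\ge cN_k$ and that $(\xi_k-q_k)/h$ is bounded. By \eqref{local} and Lemma \ref{lemma-compact}, a subsequence of the blow-ups at $q_k$ converges, and the limit is not zero.
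\end{proof}

We regard functions on $\partial\Omega$ as periodic functions of the arc length $s$.

\begin{lemma}\label{lemma-slope}
Let $\psi$ and $x_0$ satisfy the assumptions of Lemma \ref{lemma-main}, other than \eqref{touch}. Suppose that $\varphi$ is a $C^1$ function of $s$ and that $\psi-\varphi$ has a local maximum on $\partial\Omega$ at $x_0$. Then $\varphi'(x_0)\in\Sigma(x_0)$.
\end{lemma}

\begin{proof}
Condition \eqref{touch} holds with $p_\pm=\varphi'(x_0)$. If this number is not in $\Sigma(x_0)$, choose $\eta_\pm$ so that $[\eta_-,\eta_+]$ does not meet $\Sigma(x_0)$. The solution given by Lemma \ref{lemma-main} then vanishes by Lemma \ref{lemma-half}, a contradiction.
\end{proof}

\section{Upper and lower bounds}\label{section-4}

\begin{proof}[\bf Proof of Theorem \ref{main-thm-label}]
\end{proof}
\vspace{-4.2em}
\newcommand{\dummy}{}
\noindent\colorbox{white}{}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
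Every subsequence has a further subsequence with a profile $\psi$, so it suffices to estimate $\psi$. The interior statements are contained in Lemma \ref{lemma-int}.

Suppose that $W=\emptyset$. Then $\B$ has no zeros on $\partial\Omega$, so $\psi$ attains its maximum $0$ on $\partial\Omega$. Lemma \ref{lemma-slope} with $\varphi=0$ gives $0\in\Sigma$ at that point. This contradicts \eqref{key}, since $\rho>0$.

On $W$ the estimate \eqref{upper} just says that $\psi\le0$. Let $(a,a')$ be a barrier, and let $c,c'$ be real numbers with $\psi(a)\le c$ and $\psi(a')\le c'$. Put
$$
\varphi_1(s)=c-\int_a^s\rho,\qquad\varphi_2(s)=c'-\int_s^{a'}\rho,\qquad
\varphi=\e\log\big(e^{\varphi_1/\e}+e^{\varphi_2/\e}\big).
$$
Then $\psi\le\varphi$ at $a$ and $a'$, and $|\varphi'|<\rho$ in $(a,a')$. By \eqref{key} and Lemma \ref{lemma-slope}, $\psi-\varphi$ cannot have a positive maximum in $(a,a')$. Letting $\e\to0$, we obtain
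\begin{equation}\label{compare}
\psi\le\max\{\varphi_1,\varphi_2\}\quad\text{ on }[a,a'].
\end{equation}
With $c=c'=0$ this gives \eqref{upper}.
\end{proof}

In the rest of this section and in the next, $\B$ has no zeros on $\partial\Omega$. The lower bound comes from using a slope inside the gap in \eqref{key}.

\begin{lemma}\label{lemma-lip}
Let $\psi$ be the profile of a sequence satisfying \eqref{quasi}. Assume that $\max\psi=0$, that $\psi=-\infty$ in $\Omega$, and that $\psi>\psi_r$ wherever $\psi$ is finite. Then $\psi$ is finite on $\partial\Omega$, and
\begin{equation}\label{lip}
|\psi(x)-\psi(x')|\le d(x,x')\quad\text{ for }x,x'\in\partial\Omega .
\end{equation}
Furthermore, Lemma \ref{lemma-main} applies at every $x_0\in\partial\Omega$ with $\eta_\pm=\pm\rho^+(x_0)$. The trace of the limit $w$ is then a nonzero element of a two-dimensional space of exponential polynomials that depends only on $x_0$.
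\end{lemma}

\begin{proof}
Choose $\e>0$ so small that $\rho+\e<\rho^+$ on $\partial\Omega$, and let
$$
G(s)=\psi(s)+\int_0^s(\rho+\e),\qquad s\in\R .
$$
This function is upper semicontinuous, and $G(s)\to-\infty$ as $s\to-\infty$. Suppose that $G(s_1)<G(s_0)$ for some $s_0<s_1$. Then $G$ has a finite local maximum in $(-\infty,s_1)$. By Lemma \ref{lemma-slope}, $-(\rho+\e)\in\Sigma$ at that point, contrary to \eqref{key}. Hence $G$ is nondecreasing.

The same argument applies with the orientation reversed. Since $\psi$ is finite at one point, it is finite everywhere, and \eqref{lip} follows by letting $\e\to0$. In particular, \eqref{touch} holds with $p_\pm=\pm\rho(x_0)$. The last statement follows from Lemma \ref{lemma-half} and part (2) of Lemma \ref{lemma-roots}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
Pass to a subsequence with a profile $\psi$. By Lemma \ref{lemma-int}, Lemma \ref{lemma-lip} applies. On a barrier $(a,a')$, use \eqref{compare} with $c=\psi(a)$ and $c'=\psi(a')$. The opposite inequality follows from \eqref{lip}, so
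\begin{equation}\label{V}
\psi(s)=\max\Big\{\psi(a)-\int_a^s\rho,\ \ \psi(a')-\int_s^{a'}\rho\Big\}.
\end{equation}
Together with \eqref{lip}, this gives \eqref{exact}.

Let $q_k\to x_0$ on $\partial\Omega$. By Lemma \ref{lemma-lip}, along a subsequence the blow-ups at $q_k$ converge to a solution whose trace vanishes on no interval. Hence $M_k(q_k)\approx N_k$, and $h\log M_k(q_k)\to\psi(x_0)$. Since the sequence $q_k$ was arbitrary and $\psi$ is continuous, the convergence is uniform.

By \eqref{V}, $\psi$ is differentiable with $\psi'=\pm\rho$ at all but at most one point of each barrier. At such a point $x_0$, apply Lemma \ref{lemma-main} with $p_\pm=\psi'(x_0)$ and with $\eta_\pm$ close to this number. Only one zero of $F$ lies in the corresponding strip, and it is simple. By Lemma \ref{lemma-half} the limit is a nonzero multiple of a single mode, so $w(0)\neq0$. Thus $|u_k(q_k)|\approx N_k$, and $h\log|u_k(q_k)|\to\psi(x_0)$.

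If there is only one well, then $\psi$ is constant on it by \eqref{lip}. So $\psi=-d(\cdot,W)$, whatever the subsequence.
\end{proof}

\section{Eigenvalue gaps}\label{section-5}

Let $P$ and $P'$ be distinct points of $\partial\Omega$. Join them in $\Omega$ by a smooth simple arc $\Gamma$ that follows the normal line near each end, and extend $\Gamma$ slightly beyond its ends along these lines. Set $\chi=\min\{1,\dist(\cdot,\Gamma)/h\}$ on one component of $\Omega\setminus\Gamma$, and $\chi=0$ on the other. Define the Wronskian
\begin{equation}\label{W}
\aligned
\W(u,v)&=Q(\chi u,v)-Q(u,\chi v)\\
&=-i\int_\Omega\nabla\chi\cdot\big\{u\,\overline{(D+\beta\A)v}+\overline v\,(D+\beta\A)u\big\}.
\endaligned
\end{equation}
If $u$ and $u'$ are eigenfunctions with eigenvalues $\lambda$ and $\lambda'$, then
\begin{equation}\label{W-1}
\W(u,u')=(\lambda'-\lambda)\langle\chi u,u'\rangle .
\end{equation}

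We shall use the following consequence of Theorem \ref{main-1} and \eqref{Ca}. Let $K\subset\overline\Omega$ be compact, with $d(\cdot,W)\ge\delta$ on $K\cap\partial\Omega$. Let $K_h$ be the set of points of $\Omega$ within distance $Ch$ of $K$. Then any sequence of eigenfunctions satisfying \eqref{energy} obeys
\begin{equation}\label{cut}
\|u_k\|_{L^2(K_h)}+\|(D+\beta_k\A)u_k\|_{L^2(K_h)}\le e^{-(\delta-o(1))/h}.
\end{equation}

\begin{lemma}\label{lemma-ind}
Let $X_k$ be spaces of dimension $n$. Suppose that every sequence of unit vectors in $X_k$ satisfies \eqref{quasi}, and that all its profiles satisfy the assumptions of Lemma \ref{lemma-lip}. Let $x_0\in\partial\Omega$. Then, along a subsequence, there are unit vectors $v_k^1,\dots,v_k^n\in X_k$ whose blow-ups at $x_0$, each normalized as in Lemma \ref{lemma-lip}, have linearly independent limits $w^1,\dots,w^n$. In particular, $n\le2$.
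\end{lemma}

\begin{proof}
Suppose that $v_k^1,\dots,v_k^{l-1}$ have been chosen, together with numbers $s_i$ such that $w^i(s_i,0)\neq0$. Choose a unit vector $v_k^l$ that vanishes at the $l-1$ boundary points $(hs_i,\omega(hs_i))$. Along a subsequence its blow-ups have a limit $w^l$ with nonzero trace, and $w^l(s_i,0)=0$ for $i<l$. Choose $s_l$ with $w^l(s_l,0)\neq0$. The resulting matrix $(w^l(s_i,0))$ is triangular and invertible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
Lemma \ref{lemma-ind}, applied to subspaces of the eigenspace of $\lambda_k$, gives the bound on the multiplicity.

Now let $S<S_1$, and suppose that \eqref{gap} fails. Then there is $\delta>0$ and, along a subsequence, an eigenpair $(u_k',\lambda_k')$ with $\langle u_k,u_k'\rangle=0$ and
\begin{equation}\label{close}
|\lambda_k'-\lambda_k|\le e^{-(S+\delta)/h}.
\end{equation}
Let $X_k$ be the span of $u_k$ and $u_k'$. Let $P'$ be the midpoint of the longest barrier. Parametrize $\partial\Omega$ by arc length on $[s^-,s^+]$, with both endpoints corresponding to $P'$.

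\medskip

\noindent{\bf Step 1. Lower bounds for every element of $X_k$.}
Let $v_k=c_ku_k+c_k'u_k'$ be unit vectors with a profile $\psi$. They satisfy \eqref{quasi} with $E_k=h^j\lambda_k$ and $r_k=h^j(\lambda_k'-\lambda_k)c_k'u_k'$. By Theorem \ref{main-1} and \eqref{close}, $\psi=-\infty$ in $\Omega$, and on $\partial\Omega$
$$
\psi\le-d(\cdot,W),\qquad\psi_r\le-d(\cdot,W)-S-\delta .
$$
Since $\langle v_k,v_k\rangle=1$, we have $\psi(s_*)=0$ for some $s_*\in W$. Note that
\begin{equation}\label{path}
\Big|\int_{s_*}^s\rho\Big|\le S+d(s,W)\quad\text{ for }s\in[s^-,s^+].
\end{equation}

Let $\e>0$ satisfy $\rho+\e<\rho^+$ and $\e|\partial\Omega|<\delta$, and put $G(s)=\psi(s)+\int_{s_*}^s(\rho+\e)$. Then $G(s_*)=0$, and $G<0$ to the left of $s_*$. Suppose that $G(s_1)<0$ for some $s_1\in(s_*,s^+]$. Then $G$ has a local maximum at some $s_2\in[s_*,s_1)$, with $G(s_2)\ge0$. By \eqref{path}, $\psi(s_2)>\psi_r(s_2)$. So Lemma \ref{lemma-slope} applies at $s_2$, and it contradicts \eqref{key}. Arguing in the same way on $[s^-,s_*]$, and letting $\e\to0$, we obtain
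\begin{equation}\label{low}
\psi(s)\ge-\Big|\int_{s_*}^s\rho\Big|>\psi_r(s)\quad\text{ for }s\in[s^-,s^+].
\end{equation}
Thus the spaces $X_k$ satisfy the assumptions of Lemma \ref{lemma-ind}.

Fix $\e>0$ with $2\e<\min\{\delta,S_1-S\}$. The $C^1$ function $s\mapsto\int_{s^-}^s\rho$ has range $[0,S_1+S]$, and it maps $W$ into $[S_1/2,S_1/2+S]$. Choose a point $P$ with $\rho(P)>0$ at which this function is within $\e$ of $(S_1+S)/2$. Then $P\neq P'$. By \eqref{low}, every profile satisfies
\begin{equation}\label{low-1}
\psi(P)\ge-\frac S2-\e .
\end{equation}

\medskip

\noindent{\bf Step 2. The Wronskian near $P$.}
Apply Lemma \ref{lemma-ind} at $P$. We obtain unit vectors $v_k^1,v_k^2$, normalizing constants $N_k^1,N_k^2$, and independent limits $w^1,w^2$. To simplify notation, suppose that the model at $P$ has the form \eqref{model}; the general case differs by a dilation and possibly a conjugation. Since $\rho(P)>0$, the functions $w^1,w^2$ span the same space as the two modes $e_z,e_{\overline z}$ given by Lemma \ref{lemma-roots}.

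Use the cut from $P$ to $P'$, and choose the side so that $\chi=\min\{1,(x_1)_+/h\}$ near $P$. Let $\W_P$ be the part of the integral in \eqref{W} over a small fixed neighborhood of $P$. In that neighborhood \eqref{local} holds, and the error terms are at most $e^{-c/h}N_k^l$. By \eqref{Ca}, the blow-ups and their magnetic gradients have $L^2$ norms at most $C(e^{-t}+e^{-c/h})$ on the unit square at depth $t$ in the strip $0<s<1$. There are $O(1/h)$ such squares. Hence we may pass to the limit:
$$
\frac{\W_P(v_k^l,v_k^{l'})}{N_k^lN_k^{l'}}\to-i\,\W_0(w^l,w^{l'}),
$$
where
$$
\W_0(w,w')=\int_0^1\!\!\int_0^\infty\big\{w\,\overline{(D_s-t)w'}+\overline{w'}\,(D_s-t)w\big\}\,dt\,ds .
$$
By \eqref{m-prime}, and because $z$ is a simple zero of $F$,
$$
\W_0(e_z,e_{\overline z})=-2\int_0^\infty(t+z)Y(t+z)^2\,dt=-m'(z)Y(z)^2\neq0 .
$$
Therefore $\W_0(w^l,w^{l'})\neq0$ for some $l,l'\in\{1,2\}$. In view of \eqref{low-1},
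\begin{equation}\label{W-2}
|\W_P(v_k^l,v_k^{l'})|\ge e^{-(S+2\e+o(1))/h}.
\end{equation}

\medskip

\noindent{\bf Step 3. Conclusion.}
The rest of the cut meets $\partial\Omega$ only at $P'$, where $d(P',W)=S_1/2$. By \eqref{cut}, its contribution to $\W(v_k^l,v_k^{l'})$ is at most $e^{-(S_1-o(1))/h}$. Since $S+2\e<S_1$, the bound \eqref{W-2} also holds for $\W(v_k^l,v_k^{l'})$. On the other hand, \eqref{W-1} and \eqref{close} give
$$
|\W(v_k^l,v_k^{l'})|\le2|\lambda_k'-\lambda_k|\le2e^{-(S+\delta)/h}.
$$
As $2\e<\delta$, this is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-4}]
The lower bound in \eqref{tunnel} is \eqref{gap}. For the upper bound we may assume that $\lambda=\lambda_k$ is simple. Write $u=u_k$. Since $\B\circ\sigma=\B$ and $\Omega$ is simply connected, the one-form $\A+\sigma^*\A$ is exact. Hence $\overline{u\circ\sigma}$, multiplied by a suitable phase, is an eigenfunction with eigenvalue $\lambda$. It follows that $|u\circ\sigma|=|u|$.

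Let $P$ and $P'$ be the midpoints of the two barriers. Then $\chi=1$ near one well and $\chi=0$ near the other. By Theorem \ref{main-1} and the symmetry, both $\langle\chi u,u\rangle$ and $\langle\chi u,\chi u\rangle$ tend to $1/2$. Complete $u$ to an orthonormal basis of eigenfunctions. Denote the other elements by $\phi_i$ and their eigenvalues by $\mu_i$, and put $c_i=\langle\chi u,\phi_i\rangle$. By Parseval's identity,
\begin{equation}\label{quarter}
\sum_i|c_i|^2\to\frac14 .
\end{equation}

We first discard the distant eigenvalues. The diamagnetic and Poincar\'e inequalities give
\begin{equation}\label{poincare}
\|\varphi\|_{L^2(\Omega)}^2\le C\big\{Q(\varphi,\varphi)+\langle\varphi,\varphi\rangle\big\}.
\end{equation}
Let $I$ be a finite set of indices with $|\mu_i-\lambda|\ge1$, and let $\varphi=\sum_Ic_i(\mu_i-\lambda)^{-1}\phi_i$. Then
$$
Q(\varphi,\varphi)+\langle\varphi,\varphi\rangle\le(\lambda+2)\sum_I|c_i|^2 .
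$$
By \eqref{W-1}, \eqref{cut} and \eqref{poincare},
$$
\sum_I|c_i|^2=\W(u,\varphi)\le e^{-c/h}\Big(\sum_I|c_i|^2\Big)^{1/2},
$$
where $c>0$ does not depend on $I$. Thus these indices contribute $o(1)$ to \eqref{quarter}.

On the span of the eigenfunctions with eigenvalues at most $\lambda+1$, the inequality \eqref{poincare} yields $\|\varphi\|_{H^1(\Omega)}^2\le C\beta^3\langle\varphi,\varphi\rangle$. By comparison with the non-magnetic problem, the dimension of this span is at most a power of $\beta$. Hence there is an index $i$ with $|\mu_i-\lambda|<1$ and $|c_i|\ge h^N$, where $N$ is fixed.

The eigenfunctions $\phi_i$ selected in this way also satisfy \eqref{energy}. Since $d(P,W)$ and $d(P',W)$ are at least $S/2$, it follows from \eqref{W-1} and \eqref{cut} that
$$
g_k\le|\mu_i-\lambda|\le h^{-N}|\W(u,\phi_i)|\le e^{-(S-o(1))/h}.
$$
This completes the proof.
\end{proof}

\section{Some examples}\label{section-6}

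In this section the data are smooth, $u$ is a normalized ground state in case (DN), and $\lambda^{D\!N}_1\le\lambda^{D\!N}_2$ are the first two eigenvalues.

\medskip

\noindent{\bf A single well.}

Suppose that $\B>0$ in $\overline\Omega$, and that its minimum $b_0$ over $\partial\Omega$ is attained only at $w$. By \eqref{gse}, $E=\hat\alpha b_0^{1/2}$ and $W=\{w\}$. Theorem \ref{main-2} gives
$$
|u(x)|=\exp\Big\{-\beta^{\frac12}\Big(\int_w^x\B^{\frac12}\,\zeta\big(0,\hat\alpha\sqrt{b_0/\B}\,\big)\,ds+o(1)\Big)\Big\}
$$
at every boundary point other than $w$ and the midpoint of the barrier. The integral is taken over the arc for which it is smaller. By the proof of Lemma \ref{lemma-roots}, $a_0=-\hat\alpha$ and $m''(a_0)=2\hat\alpha$ when $\nu=0$. Hence $\zeta(0,\gamma)\sim(1-\gamma/\hat\alpha)^{1/2}$ as $\gamma\uparrow\hat\alpha$, which is the rate suggested by the quadratic approximation of the band function.

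\medskip

\noindent{\bf A double well.}

Let $\Omega$ be the unit disk and $\B=1+(x_2+\sin\vartheta)^2$, where $0<\vartheta<\pi/2$. Then $E=\hat\alpha$, and the wells are the two points $(\pm\cos\vartheta,-\sin\vartheta)$. At arc length $s\le\pi/2-\vartheta$ from a well, the value of $|x_2+\sin\vartheta|$ on the upper arc exceeds its value on the lower arc by $2\sin\vartheta\,(1-\cos s)$. By Lemma \ref{lemma-roots}, $\rho$ increases with $\B$, so the lower barrier is the shorter one. Theorem \ref{main-4} yields
$$
\lim_{\beta\to\infty}\beta^{-\frac12}\log\big(\lambda_2^{D\!N}-\lambda_1^{D\!N}\big)
=-\int_{\partial\Omega\cap\{x_2<-\sin\vartheta\}}\B^{\frac12}\,\zeta\big(0,\hat\alpha\B^{-\frac12}\big)\,ds .
$$
The same formula holds for the first two Neumann eigenvalues, with $\zeta(\Theta_0/\B,0)$ in place of $\zeta(0,\hat\alpha\B^{-1/2})$, whenever the lower barrier is the shorter one for that metric. This is the case if $\vartheta$ is close to $\pi/2$.

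\medskip

\noindent{\bf A field that vanishes on the boundary.}

Suppose that $\B$ vanishes at some point of $\partial\Omega$. Then $\lambda_1^{D\!N}=O(\beta^{1/3})$ by \cite[Section 2]{Shen-2}. So $E=0$, and $W$ is the zero set of $\B$ on $\partial\Omega$. By Theorem \ref{main-1},
$$
|u(x)|\le\exp\Big\{-\beta^{\frac12}\Big(\zeta(0,0)\min_{I}\int_I|\B|^{\frac12}\,ds-o(1)\Big)\Big\}
$$
uniformly on $\partial\Omega$, where $I$ ranges over the arcs joining $x$ to $W$. Here $\zeta(0,0)$ is the distance from the real axis to the nearest zero of $Y_0'$. At the scale $\beta^{1/2}$, this replaces the unspecified constant in the boundary estimate of \cite{Shen} by an explicit one, and no finite-type condition is needed.

\end{document}
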